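\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\dist}{\operatorname{dist}}

\title[Magnetic Schr\"odinger equation with arbitrary growth]
{Multiplicity and concentration of vortex solutions for a magnetic
Schr\"odinger equation with arbitrary growth in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\Big(\frac{\eps}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u,\qquad x\in\R^2,
\]
with continuous potentials $V$ and $A$. The nonlinearity is real-analytic,
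increasing and unbounded, with $f(0)=0$. It is subject to no growth or size
condition, and may lie far beyond the Trudinger--Moser threshold. If $V$ has a
well whose bottom value avoids a countable set determined by $f$, we prove that
the number of solutions concentrating at the bottom of the well tends to infinity
as $\eps\to0^+$. No symmetry is assumed. The solutions carry vortices, and the
main step is a nondegeneracy theorem for the vortex solitons of the focusing
Schr\"odinger equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper deals with the semiclassical states of
\begin{equation}\label{eq}
\Big(\frac{\eps}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^2,
\end{equation}
where $u$ is complex valued, $\eps>0$ is small, and $V:\R^2\to\R$ and
$A:\R^2\to\R^2$ are continuous. Its solutions are the profiles of the standing
waves of a nonlinear Schr\"odinger equation with electric potential $V$ and
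magnetic potential $A$, and $\eps$ plays the role of the Planck constant.

For $A\equiv0$, solutions concentrating at critical points of $V$ were first
constructed by Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{DF} showed
that a local well of $V$ is enough, and Byeon and Jeanjean \cite{BJ} reached the
Berestycki--Lions class of subcritical nonlinearities. We refer to \cite{AMS} for
multiplicity in terms of the topology of the critical set, to \cite{CW} for an
unbounded number of sign-changing solutions when $V$ is differentiable, and to
\cite{ZD} for exponential critical growth.

The study of the magnetic equation began with Esteban and Lions \cite{EL}.
Multiplicity results for subcritical nonlinearities can be found in
\cite{AFF,CJT,CS}. In the plane, the energy is finite on $H^1$ only if $f(u^2)u$
grows at most like $e^{\alpha u^2}$. At this critical growth, d'Avenia and Ji
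\cite{DJ} bounded the number of solutions from below by the category of the bottom
of the well; see also \cite{DJ2,DJL}. Besides the Ambrosetti--Rabinowitz condition
and an upper bound on $f'$, they assume that $f'(t)\ge Ct^{(p-4)/2}$ with a
\emph{large} constant $C$, and they raise the problem of dispensing with the
condition near the origin.

These results are built on positive ground states of the limit problem, and this
is the source of the restrictions on $f$. Already at critical growth, the
variational construction of a ground state may be confined to a bounded range of
frequencies \cite{IMN}. Beyond critical growth, the results known to us either
restrict a parameter, so that a ground state of a truncated problem stays below
the truncation (see e.g.\ \cite{AS}), or rely on a symmetry or on a special
geometry of the potentials.

Here we show that, for complex-valued solutions, Trudinger--Moser growth is not a
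barrier. On $V$ we assume that
\begin{enumerate}[label=($V_\arabic*$),ref=$V_\arabic*$]
\item\label{V1} $\inf_{\R^2}V>0$;
\item\label{V2} for some bounded open set $\Lambda\subset\R^2$,
$V_0:=\min_{\overline\Lambda}V<\min_{\partial\Lambda}V$.
\end{enumerate}
We write $M:=\{x\in\Lambda:V(x)=V_0\}$ and $M_\delta:=\{x:\dist(x,M)<\delta\}$.
On $f$ we only assume that
\begin{enumerate}[label=($f_\arabic*$),ref=$f_\arabic*$]
\item\label{f1} $f$ is real-analytic on $[0,+\infty)$ and $f(0)=0$;
\item\label{f2} $f$ is increasing and $f(t)\to+\infty$ as $t\to+\infty$.
\end{enumerate}
Examples are $\mu t^2e^{4\pi t}$, $\mu(e^{t^2}-1)$ and $\mu(\exp(e^t-1)-1)$, with
any $\mu>0$.

The limit problem is
\begin{equation}\label{lim}
-\Delta U+\lambda U=f(|U|^2)U\quad\text{in }\R^2,\qquad\lambda>0.
\end{equation}
A \emph{vortex of charge $m$} is a solution $U=\rho(r)e^{im\theta}\in H^2(\R^2,\C)$
with $\rho>0$ on $(0,+\infty)$. It is \emph{nondegenerate} if the kernel of the
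real-linear operator
\[
\cL_Uv:=-\Delta v+\lambda v-f(|U|^2)v-2f'(|U|^2)\operatorname{Re}(\overline Uv)\,U
\]
in the whole space $H^2(\R^2,\C)$ is spanned by $iU$, $\partial_1U$ and
$\partial_2U$.

Our main result is the following. Two solutions are called \emph{distinct} if they
do not differ by a constant phase.

\begin{theorem}\label{main}
Let $f$ satisfy \eqref{f1} and \eqref{f2}. There are an infinite set
$\mathcal Q\subset\mathbb N$ and sets $\mathcal E_m\subset(0,+\infty)$,
$m\in\mathcal Q$, which depend only on $f$, such that each $\mathcal E_m$ has
finitely many points in every bounded interval and the following holds. Let $A$
and $V$ be continuous, and let $V$ satisfy \eqref{V1} and \eqref{V2}.
\begin{enumerate}[label=(\roman*)]
\item Let $m\in\mathcal Q$, $V_0\notin\mathcal E_m$ and $M_\delta\subset\Lambda$.
For every sufficiently small $\eps$, problem \eqref{eq} has at least
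$\cat_{M_\delta}(M)$ distinct bounded solutions of finite energy with the
following behavior. If $u_\eps$ is any of them, there is $y_\eps\in\Lambda$ such
that, as $\eps\to0^+$,
\begin{equation}\label{profile}
\dist(y_\eps,M)\to0,\qquad
\sup_{x\in\R^2}\big|u_\eps(y_\eps+\eps x)-e^{iA(y_\eps)\cdot x}U(x)\big|\to0,
\end{equation}
where $U$ is a fixed vortex of charge $m$ of \eqref{lim} with $\lambda=V_0$. In
particular, $V(\eta_\eps)\to V_0$ for every maximum point $\eta_\eps$ of $|u_\eps|$.
\item If $V_0$ lies outside the countable set $\bigcup_m\mathcal E_m$, the number
of distinct solutions concentrating at $M$ tends to infinity as $\eps\to0^+$.
\end{enumerate}
\end{theorem}

By scaling, for a given well the theorem applies to $\mu f$ for all but countably
many $\mu>0$, however small. It rests on the next result, which seems to be new
even for the cubic equation.

\begin{theorem}\label{nondeg}
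Let $f$ satisfy \eqref{f1} and \eqref{f2}. There is a set
$\mathcal Q\subset\mathbb N$, containing at least one of any two consecutive large
integers, with the following property. If $m\in\mathcal Q$, problem \eqref{lim}
has a nondegenerate vortex of charge $m$ for all $\lambda>0$, with at most
finitely many exceptions in each bounded interval.
\end{theorem}

The sets $\mathcal E_m$ in Theorem \ref{main} consist of these exceptions. We do
not know whether they can be removed from Theorem \ref{main}, nor whether
analyticity can be dropped. Analyticity is used only to prove Theorem \ref{nondeg}.

Vortices are insensitive to the growth of $f$ because functions of the form
$\rho(r)e^{im\theta}$ satisfy $4\pi m\|U\|_\infty^2\le\|\nabla U\|_2^2$. Their
existence is classical \cite{IW,Li}, and so is the use of equivariant functions
for symmetric potentials \cite{CC,DA}. Without symmetry their variational
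characterization is lost, and one has to understand the linearized operator in
every Fourier mode.

We do this first for a pure power and large $m$. As shown by Mizumachi \cite{M2},
the vortex is then a thin ring modeled on the one-dimensional soliton, and it is
unstable. Two families of eigenvalues approach zero. The first comes from bending
and stretching the ring. We control it by counting the zeros that the symmetries
force on a $2\times2$ determinant. The second is a resonance of the kind met in
concentration along curves \cite{DKW,MMM}. It occurs at a mode $j$ such that $j/m$
is close to a number lying strictly between two consecutive integers, so a
suitable choice of $m$ avoids it. Both facts come from Lemma \ref{wall}, which uses
the factorization of the one-dimensional linearized operators in \cite{CGNT}. We
then reach a general $f$ by analytic continuation in $\lambda$, in the spirit of
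\cite{BT,Dan}, through a priori bounds which need no growth condition. The final
step is a finite-dimensional reduction as in \cite{AMS,CS,FW}, adapted to
continuous potentials.

In Section \ref{s2} we fix the functional setting and prove the a priori bounds.
Section \ref{s3} contains the proof of Theorem \ref{nondeg}. In Section \ref{s4} we
introduce a modified problem and reduce it to finite dimension, and in Section
\ref{s5} we count its solutions. Theorem \ref{main} is proved in Section \ref{s6}.

\subsection*{Notation}
\begin{itemize}
\item $c$ and $C$ are positive constants which may vary from line to line;
\item $B_R(y)$ is the open disk of center $y$ and radius $R$;
\item $\langle\cdot,\cdot\rangle$ is the real scalar product of $L^2$, and
$\|\cdot\|_p$ is the norm of $L^p$.
\end{itemize}

\section{The variational framework and the limit problem}\label{s2}

Set $A_\eps(x):=A(\eps x)$ and $V_\eps(x):=V(\eps x)$. After a dilation,
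\eqref{eq} becomes
\begin{equation}\label{scaled}
\Big(\frac1i\nabla-A_\eps\Big)^2u+V_\eps u=f(|u|^2)u\quad\text{in }\R^2.
\end{equation}
Let $H_\eps$ be the completion of $C_c^\infty(\R^2,\C)$ for the norm
\[
\|u\|_\eps^2:=\int_{\R^2}\Big(\Big|\Big(\frac1i\nabla-A_\eps\Big)u\Big|^2
+V_\eps|u|^2\Big)dx .
\]
By \eqref{V1} and the diamagnetic inequality \cite[Theorem 7.21]{LL}, $H_\eps$
embeds in $L^p$ for $2\le p<\infty$, uniformly in $\eps$. A bounded solution of
finite energy is a weak solution of \eqref{scaled} in $H_\eps\cap L^\infty$.

We turn to \eqref{lim}. By \eqref{f1} and \eqref{f2}, $f(t)=t^\kappa\phi(t)$, where
$\kappa\ge1$ is an \emph{integer} and $\phi$ is positive and analytic on
$[0,+\infty)$. The substitution $U(x)=\sqrt\tau\,v(\sqrt\lambda\,x)$ with
$\lambda=\phi(0)\tau^\kappa$ turns \eqref{lim} into
\begin{equation}\label{tau}
-\Delta v+v=g_\tau(|v|^2)v,\qquad g_\tau(t):=t^\kappa\phi(\tau t)/\phi(0).
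\end{equation}
This equation also makes sense for $\tau=0$, where $g_0(t)=t^\kappa$. Each $g_\tau$
is strictly increasing. Moreover, $g_\tau(t)\to+\infty$ as $t\to+\infty$, uniformly
for $\tau$ in bounded subsets of $[0,+\infty)$, as one sees by treating bounded
and large values of $\tau t$ separately. We put $G_\tau(t):=\int_0^tg_\tau$. By
standard elliptic theory, vortices are smooth and decay exponentially together
with their derivatives.

\begin{lemma}\label{compact}
Let $m\ge2$ and $\tau_0>0$. The set of pairs $(\tau,v)$, where $0\le\tau\le\tau_0$
and $v$ is a vortex of charge $m$ of \eqref{tau}, is compact in
$\R\times H^2(\R^2,\C)$.
\end{lemma}

\begin{proof}
Constants depend only on $f$, $m$ and $\tau_0$. Let $v=\rho(r)e^{im\theta}$, write
$g=g_\tau(\rho^2)$ and $G=G_\tau(\rho^2)$, and denote $r\,d/dr$ by a dot. The
equation is $\ddot\rho=(m^2+r^2-r^2g)\rho$. The functions
\[
\psi:=-\dot\rho/\rho,\qquad P:=\dot\rho^2-m^2\rho^2+r^2(G-\rho^2)
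\]
satisfy
\begin{gather}
\dot P=2r^2(G-\rho^2),\qquad P(0)=P(+\infty)=0,\label{P}\\
\psi^2=m^2+P/\rho^2+r^2(1-G/\rho^2),\label{psi2}\\
\dot\psi=\psi^2-m^2-r^2+r^2g\ge P/\rho^2.\label{ric}
\end{gather}
The last inequality holds because $g\ge G/\rho^2$. We claim that
\begin{equation}\label{harnack}
-m-r\le\psi\le m+\min\{r^2,1+r\}.
\end{equation}
Indeed, $g\ge0$. If $\zeta=\psi-m-r^2$ or $\zeta=\psi-m-1-r$ were positive
somewhere, it would satisfy $\dot\zeta\ge\zeta^2$ from that point on, and blow up
at a finite radius. If $\psi(\bar r)<-m-\bar r$, the inequality
$\dot\psi\ge\psi^2-m^2-\bar r^2$ on $(0,\bar r)$ would give blow-up at a positive
radius.

Define $\ell>0$ by $G_\tau(\ell^2)=\ell^2$. Then $c\le\ell\le C$ and
$g_\tau(\ell^2)\ge1+c$, and $G-\rho^2$ has the sign of $\rho-\ell$. By \eqref{P},
$\max\rho>\ell$.

\smallskip\noindent\textbf{Step 1: uniform decay.}
Let $r_1$ be the largest radius where $\rho=\ell$. On $[r_1,+\infty)$ we have $P>0$
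by \eqref{P}, and so $\psi>m$ by \eqref{psi2}. Let $r_2<r_1$ be the previous radius
where $\rho=\ell$. Then $P(r_2)\le0$. Otherwise $\rho'(r_2)>0$ by \eqref{psi2}.
Moving to the left of $r_2$, as long as $\rho<\ell$ we would have $P\ge P(r_2)$,
and hence $\rho'>0$. This would persist down to $r=0$, contradicting $P(0)=0$.

Suppose that $r_1$ is large. By \eqref{harnack}, $\rho$ needs an interval of length
at least $c$ to decrease from $\ell/2$ to $\ell/4$. Thus \eqref{P} gives
$P(r_1)\ge cr_1$. On $(r_2,r_1)$ we have $g\ge1+c$. Since $\rho$ has no zeros,
Sturm's comparison theorem gives $r_1-r_2\le C$, and then $\rho\le C$ on this
interval by \eqref{harnack}. Now
\[
\frac{d}{dr}\frac{P}{r^2}=\frac{2(m^2-\psi^2)\rho^2}{r^3}\le\frac{2m^2\rho^2}{r^3},
\]
so $P(r_1)\le C/r_1$, a contradiction. Hence $r_1\le C$. As $\psi>m$ beyond $r_1$,
$\rho$ tends to zero uniformly. Then \eqref{psi2} gives $\psi\ge r/2$ for $r\ge C$,
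so the decay is uniformly exponential.

\smallskip\noindent\textbf{Step 2: uniform bound.}
Let $\gamma=\rho(r_0)$ be the maximum of $\rho$, so that $r_0<r_1\le C$, and suppose
that $\gamma$ is large. By \eqref{harnack}, $\rho\ge c\gamma$ on $[r_0/2,2r_0]$.
Since $G-\rho^2\ge-\ell^2$ everywhere, \eqref{P} gives $P(r_0)>0$.

Let $r_3\in(2r_0,r_1]$ be the first radius after $r_0$ where $\rho=\ell$. On
$[r_0,r_3]$, $P$ is positive and increasing. So $\psi$ increases by \eqref{ric}, and
$\rho$ decreases. By \eqref{psi2} and \eqref{harnack},
$P(r_3)=\ell^2(\psi(r_3)^2-m^2)\le Cr_3^2$. Since $G\le2(G-\rho^2)+C$, it follows
from \eqref{P} that $\int_{r_0}^{r_3}G\,r\,dr\le Cr_3^2$. By monotonicity,
\begin{equation}\label{rG}
r^2G\le Cr_3^2\quad\text{at }r=2r_0.
\end{equation}
Then \eqref{psi2} gives $\psi(2r_0)^2\ge m^2-C/\gamma^2\ge1$. Therefore $\psi\ge1$ on
$[2r_0,r_3]$, and $r\rho$ is nonincreasing there. In particular
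$r^2\rho^2\ge r_3^2\ell^2$ at $r=2r_0$. By \eqref{rG}, $G/\rho^2\le C$ at that
radius, which is impossible for large $\gamma$.

The two steps and elliptic estimates give relative compactness in $H^2$. A limit
has a nonnegative profile whose maximum is at least $\ell$, so it is a vortex.
\end{proof}

\section{Nondegenerate vortices for the limit problem}\label{s3}

We first study \eqref{tau} for $\tau=0$. In this section we use the constants
\[
k:=\sqrt{\frac{\kappa}{\kappa+2}}\ge\frac1{\sqrt3},\qquad n:=\kappa(\kappa+2),\qquad
\Gamma:=\frac{(\kappa+1)(\kappa+2)}2,\qquad\beta_0:=1-k^2,
\]
and the functions $y(s):=\tanh\kappa s$ and $w_0(s):=(\cosh\kappa s)^{-1/\kappa}$,
$s\in\R$. On $L^2(\R)$ consider
\[
L_-:=-\partial_s^2+1-(\kappa+1)(1-y^2),\qquad
L_+:=-\partial_s^2+1-(\kappa+1)(2\kappa+1)(1-y^2).
\]
Their kernels are spanned by $w_0$ and $w_0'$, respectively. The linearization at
a straightened ring, with wave number $q$ along it, will be
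\[
\cL(q,0):=\begin{pmatrix}L_++q^2&2kq\\2kq&L_-+q^2\end{pmatrix}.
\]

\begin{lemma}\label{wall}
\begin{enumerate}[label=(\roman*)]
\item If $0<q^2<n$, then $L_++q^2$ is invertible and is positive on odd functions,
and
\[
S(q):=L_-+q^2-4k^2q^2(L_++q^2)^{-1}\ge(1-k^4)q^2.
\]
\item There is exactly one $q_*>0$ such that $\cL(q_*,0)$ has a nontrivial kernel.
This kernel is one-dimensional, and $\kappa+2<q_*/k<\kappa+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D:=\partial_s+y$ and $B:=\partial_s+(\kappa+1)y$. Since $y'=\kappa(1-y^2)$,
\[
L_-=D^*D,\qquad L_+=B^*B-n,\qquad L_-=BB^*-n,\qquad \frac2{\kappa+2}B=D+k^2D^*.
\]
The kernel of $B$ is spanned by the even function $w_0^{\kappa+1}$. So $-n$ is a
simple eigenvalue of $L_+$, and the rest of the spectrum lies in $[0,+\infty)$.

(i) The first two assertions follow. Put $R:=(L_++q^2)^{-1}$. Then $q^2R\le1$, and
the commutation formula for $B^*B$ and $BB^*$ reads
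\begin{equation}\label{comm}
(n-q^2)R=B^*(L_-+q^2)^{-1}B-1.
\end{equation}
Let $\vartheta:=2q/(\kappa+2)$. For $b,\varphi\in H^1(\R)$,
\begin{align*}
2\vartheta\langle Bb,\varphi\rangle
&=2q\langle Db,\varphi\rangle+2qk^2\langle b,D\varphi\rangle\\
&\le\langle(L_-+k^4q^2)b,b\rangle+\langle(L_-+q^2)\varphi,\varphi\rangle.
\end{align*}
Optimizing in $\varphi$, we get $\vartheta^2B^*(L_-+q^2)^{-1}B\le L_-+k^4q^2$. Since
$\vartheta^2n=4k^2q^2$, \eqref{comm} yields
\[
4k^2q^2R=\vartheta^2(n-q^2)R+\vartheta^2q^2R
\le(L_-+k^4q^2-\vartheta^2)+\vartheta^2=L_-+k^4q^2 .
\]

(ii) By (i), the kernel is trivial for $0<q^2<n$. Let $q\ge\sqrt n=(\kappa+2)k$, so
that $q>2k$. Then
\[
\cL(q,0)\ge\operatorname{diag}(L_+,L_-)+q(q-2k),\qquad
\partial_q\cL(q,0)\ge2(q-k)>0.
\]
Hence the nonpositive spectrum consists of at most one simple eigenvalue, which is
strictly increasing in $q$. For $q^2=n$ it is negative, as one sees by testing with
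$(1,-t)w_0^{\kappa+1}$ for small $t>0$. For $q^2>n+4k^2$ the operator is positive,
because
\[
L_++q^2-4k^2q^2(L_-+q^2)^{-1}\ge q^2-n-4k^2.
\]
So there is exactly one $q_*$, and
$(\kappa+2)^2<q_*^2/k^2\le(\kappa+2)^2+4<(\kappa+3)^2$.
\end{proof}

We now construct the vortices of large charge. Given $\beta>0$, put
\begin{equation}\label{change}
h=\frac km,\qquad r=\frac{\sqrt\beta}{h}\,e^{hs},\qquad
\rho(r)=\Gamma^{1/(2\kappa)}w(s).
\end{equation}
For $\tau=0$, the equation for the profile becomes
\begin{equation}\label{weq}
-w''+k^2w+\beta e^{2hs}(w-\Gamma w^{2\kappa+1})=0\quad\text{in }\R.
\end{equation}
For $h=0$ and $\beta=\beta_0$ it is solved by $w_0$.

Let $X_\sigma$ be the space of continuous functions with
$\sup e^{\sigma|s|}|w(s)|<\infty$. For $\nu\ge1/2$, $\beta$ near $\beta_0$ and $h$
small, let $R_\nu$ be the inverse of $-\partial_s^2+\nu^2+\beta e^{2hs}$ on bounded
functions. By the maximum principle, its kernel is positive and bounded by
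$e^{-\nu|s-s'|}/(2\nu)$. Thus $R_\nu$ is uniformly bounded on $X_\sigma$ for
$0\le\sigma\le2/5$, and it is compact from $X_{2/5}$ to $X_{1/5}$. By the resolvent
identity it is of class $C^1$ in $(\nu,\beta,h)$ as an operator between the latter
two spaces, and its $\nu$-derivatives of all orders are jointly continuous. Here
the gap between the two weights absorbs the factors $e^{2hs}$ and $se^{2hs}$.

\begin{lemma}\label{ring}
For $h$ near $0$ there is a $C^1$ map $h\mapsto(w_h,\beta_h)\in X_{1/5}\times\R$,
equal to $(w_0,\beta_0)$ at $h=0$, such that $w_h$ is a positive solution of
\eqref{weq} with $\beta=\beta_h$.
\end{lemma}

\begin{proof}
Consider the following system for $(w,\mu,\beta)\in X_{1/5}\times\R^2$, where $w_+$
is the positive part of $w$:
\begin{gather*}
w=R_k\big(\beta\Gamma e^{2hs}w_+^{2\kappa+1}+\mu w_0'\big),\qquad
\langle w,w_0'\rangle=0,\\
\Pi(w,h):=\int_\R e^{2hs}\Big(w^2-\frac{\Gamma}{\kappa+1}w_+^{2\kappa+2}\Big)ds=0.
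\end{gather*}
It is of class $C^1$, and its linearization is Fredholm of index zero.

For $h=\mu=0$ the first two equations are solved by
\[
w^\beta:=\alpha\,w_0\big(\sqrt{k^2+\beta}\,\cdot\big),\qquad
\alpha^{2\kappa}=\beta_0(k^2+\beta)/\beta .
\]
The identity $(yw_0^2)'=(\kappa+2)(k^2-y^2)w_0^2$ gives
$\int w_0^{2\kappa+2}=\beta_0\int w_0^2$. Hence
$\Pi(w^\beta,0)=(1-\alpha^{2\kappa})\|w^\beta\|_2^2$, which has a simple zero at
$\beta=\beta_0$.

Let $(\hat w,\hat\mu,\hat\beta)$ solve the system linearized at $(w_0,0,\beta_0)$,
with $h=0$. Pairing the differential equation for $\hat w$ with $w_0'$ gives
$\hat\mu=0$. The first two equations then give
$\hat w=\hat\beta\,\partial_\beta w^\beta$, and the third gives $\hat\beta=0$. So the
implicit function theorem applies.

Finally, multiply the differential equation for the resulting $w$ by $w'$ and
integrate. We get $\mu\langle w_0',w'\rangle=-\beta h\Pi(w,h)=0$. Thus $\mu=0$, and
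$w>0$ by the positivity of $R_k$.
\end{proof}

For large $m$, \eqref{change} turns $w_h$ into a vortex $v_m$ of charge $m$ of
\eqref{tau} with $\tau=0$.

\begin{proposition}\label{power}
Of any two consecutive sufficiently large integers, at least one is an $m$ for
which $v_m$ is nondegenerate.
\end{proposition}

\begin{proof}
Write an element of the kernel as $(v_1+iv_2)e^{im\theta}$, with $v_1,v_2$ real, and
expand $v_1,v_2$ in Fourier series. For $j\ge1$ the pairs
$(v_1,v_2)=(a\cos j\theta,b\sin j\theta)$ and $(a\sin j\theta,-b\cos j\theta)$
decouple from the others, and so do the radial pairs $(a,b)$, which correspond to
$j=0$. In the variable $s$, the function $\Phi=(a,b)$ is bounded and solves
$\cL(jh,h)\Phi=0$, where
\[
\cL(q,h):=-\partial_s^2+\beta_he^{2hs}
+\begin{pmatrix}k^2+q^2&2kq\\2kq&k^2+q^2\end{pmatrix}
-\beta_h\Gamma e^{2hs}w_h^{2\kappa}\begin{pmatrix}2\kappa+1&0\\0&1\end{pmatrix}.
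\]
For $h=0$ this is the operator of Lemma \ref{wall}. The phase and the translations
give
\begin{equation}\label{sym}
\cL(0,h)(0,w_h)=0,\qquad\cL(h,h)\Phi_T=0,\qquad\Phi_T:=e^{-hs}(w_h',-kw_h).
\end{equation}
We must show that these are the only solutions, up to multiples, for $j=0,1$, and
that there are none for $j\ge2$.

\smallskip\noindent\textbf{Step 1: only $q$ near $0$ or near $q_*$ matters.}
Take nontrivial $\Phi$ as above along a sequence $h\to0^+$, with $q=jh$, and
normalize them by $\int e^{2hs}w_h^{2\kappa}|\Phi|^2=1$. The quadratic form of the
linearized operator vanishes on its kernel, so
\[
\int_\R\Big(|\Phi'|^2+\big((q-k)^2+\beta_he^{2hs}\big)|\Phi|^2\Big)ds\le C .
\]
Since $e^{2hs}w_h^{2\kappa}$ is uniformly bounded, $q$ is bounded. Since $w_h$ decays
uniformly, the normalization passes to a weak limit in $H^1_{\rm loc}$. This limit
is a nontrivial $H^1$ solution of $\cL(\bar q,0)\Phi=0$, where $\bar q$ is a limit
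point of $q$. By Lemma \ref{wall}, $\bar q\in\{0,q_*\}$.

\smallskip\noindent\textbf{Step 2: reduction to a matrix.}
Let $\bar q\in\{0,q_*\}$, and let $(Y_i)$ be a basis of $\ker\cL(\bar q,0)$. For
$\bar q=0$ we take $Y_1=(w_0',0)$ and $Y_2=(0,w_0)$.

In the components $a\pm b$, the operator $\cL(q,h)$ without its last term has
inverse $R_{|k\pm q|}$, and $|k\pm q|>1/2$ for $q$ near $\bar q$. Applying this
inverse, we see that bounded solutions of $\cL(q,h)\Phi=0$ belong to $X_{1/5}^2$.
We also see that, for given $\alpha=(\alpha_i)$, the problem
\[
\cL(q,h)\Phi=\sum_i\mu_iY_i,\qquad\langle\Phi,Y_i\rangle=\alpha_i,\qquad
\Phi\in X_{1/5}^2,
\]
is Fredholm of index zero in the unknowns $(\Phi,\mu)$. It is uniquely solvable at
$(\bar q,0)$, and hence nearby.

Write $\mu=K(q,h)\alpha$. The matrix $K$ is of class $C^1$, its $q$-derivatives of
all orders are jointly continuous, and $\ker K\simeq\ker\cL(q,h)$. Integrating by
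parts, we find that $K$ is symmetric and that
\begin{equation}\label{K}
\alpha\cdot K\alpha=\langle\cL\Phi,\Phi\rangle,\qquad
\alpha\cdot(\partial_qK)\alpha=\langle(\partial_q\cL)\Phi,\Phi\rangle .
\end{equation}
The second formula uses $\langle\partial_q\Phi,Y_i\rangle=0$.

\smallskip\noindent\textbf{Step 3: $q$ near $q_*$.}
Here $K$ is a scalar, and $\partial_qK(q_*,0)>0$ by \eqref{K}. So its zeros form a
$C^1$ curve $q=q_*(h)$ with $q_*(0)=q_*$. A Fourier mode can occur in this region
only if
\[
j_m:=\frac{q_*(h)}h=\frac{q_*}k\,m+q_*'(0)+o(1),\qquad h=\frac km,
\]
is an integer. Now $j_{m+1}-j_m\to q_*/k$, which is not an integer by Lemma
\ref{wall}, because $\kappa$ is one. Hence, for large $m$, $j_m$ and $j_{m+1}$ are
not both integers.

\smallskip\noindent\textbf{Step 4: $q$ near $0$.}
Conjugation by $\operatorname{diag}(1,-1)$ changes $q$ into $-q$. So $K_{11}$, $K_{22}$
and $d:=\det K$ are even in $q$.

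Let first $h=0$ and $q\ne0$. Parity in $s$ gives $K_{12}=0$. For $\alpha=(0,1)$, the
solution $\Phi=(a,b)$ is even, $(L_++q^2)a=-2kqb$ and $\langle b,w_0\rangle=1$. By
\eqref{K} and Lemma \ref{wall},
\[
K_{22}(q,0)=\langle S(q)b,b\rangle\ge cq^2 .
\]
For $\alpha=(1,0)$, the solution is odd, $(L_-+q^2)b=-2kqa$ and
$\langle a,w_0'\rangle=1$. Pairing this equation with $w_0'$ gives
$\|b\|_2\ge c|q|$. Since $L_++q^2$ is positive on odd functions, minimizing the
quadratic form in $a$ gives
\[
K_{11}(q,0)\ge\langle S(q)b,b\rangle\ge cq^4 .
\]
Therefore
\begin{equation}\label{d0}
d(q,0)\ge cq^6 .
\end{equation}

Now let $h=k/m$ be small, and write $w=w_h$. By \eqref{sym}, the second column of
$K(0,h)$ vanishes, so $d(\cdot,h)$ has a double zero at $q=0$. It also vanishes at
$q=h$, and we claim that this zero is double as well. Multiplying \eqref{weq} by
$e^{-2hs}w'$ and integrating gives $\int e^{-2hs}(w'^2-k^2w^2)=0$. Thus, at $q=h$,
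\begin{align*}
\langle(\partial_q\cL)\Phi_T,\Phi_T\rangle
&=\int_\R e^{-2hs}\big(2h(w'^2+k^2w^2)-4k^2ww'\big)ds\\
&=2h\int_\R e^{-2hs}(w'^2-k^2w^2)\,ds=0 .
\end{align*}
Let $\alpha$ be the null vector of $K(h,h)$ corresponding to $\Phi_T$. The adjugate
of $K(h,h)$ is a multiple of $\alpha\otimes\alpha$, so \eqref{K} gives
$\partial_qd(h,h)=0$, as claimed.

We have found double zeros at $0$ and $\pm h$. By the remainder formula of Hermite
interpolation,
\[
d(q,h)=\frac{\partial_q^6d(\tilde q,h)}{6!}\,q^2(q^2-h^2)^2
\quad\text{for some }|\tilde q|\le\max\{|q|,h\}.
\]
Letting $h\to0^+$ gives $d(q,0)=O(q^6)$, and then $\partial_q^6d(0,0)>0$ by
\eqref{d0}. In the same way, $K_{22}(\cdot,h)$ has a double zero at $0$, and
$\partial_q^2K_{22}(0,0)>0$. Hence, for $q$ in a fixed neighborhood of $0$ and all
large $m$,
\[
d(q,h)\ge cq^2(q^2-h^2)^2,\qquad cq^2\le K_{22}(q,h)\le Cq^2 .
\]
In this neighborhood, $K(jh,h)$ is therefore invertible for $j\ge2$. For $j=1$ its
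kernel is one-dimensional, because $K_{22}(h,h)>0$. For $j=0$ it is one-dimensional
too, because $K_{11}\ge d/K_{22}$ gives $K_{11}(0,h)\ge ch^4$ in the limit $q\to0$.

Together with Steps 1 and 3, this proves the proposition.
\end{proof}

We can now pass to a general nonlinearity.

\begin{proof}[Proof of Theorem \ref{nondeg}]
Let $\mathcal Q$ be the set of large $m$ for which $v_m$ is nondegenerate, and fix
$m\in\mathcal Q$. Let $H^2_m$ and $L^2_m$ consist of the functions
$\rho(r)e^{im\theta}$, with $\rho$ real, in $H^2$ and $L^2$. Let $\mathcal S$ be the
set of pairs $(\tau,v)$ such that $\tau\ge0$ and $v$ is a vortex of charge $m$ of
\eqref{tau}.

By Lemma \ref{compact}, $\tau$ is a proper function on $\mathcal S$. Mizumachi
\cite{M1} proved that, for a pure power and each charge, the positive profile is
unique. So $(0,v_m)$ is the only point of $\mathcal S$ with $\tau=0$.

Since $H^2\subset L^\infty$, the map
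\[
\mathcal F(\tau,v):=-\Delta v+v-g_\tau(|v|^2)v\in L^2_m
\]
is real-analytic in a neighborhood of $[0,+\infty)\times H^2_m$. Near each of its
points, $\mathcal S$ coincides with $\{\mathcal F=0,\ \tau\ge0\}$. Indeed, at a point
of $\mathcal S$, zero is the lowest eigenvalue of $-\Delta+1-g_\tau(|v|^2)$ on
$L^2_m$, and it is simple and isolated. A nearby zero of $\mathcal F$ is then again a
first eigenfunction, so its profile is positive.

The operator $\partial_v\mathcal F$ is Fredholm of index zero. Its kernel has
dimension at most one, because it consists of solutions of an ordinary
differential equation that are regular at the origin. If the kernel is trivial,
as it is at $(0,v_m)$, the zero set of $\mathcal F$ is locally an analytic arc.
Otherwise, by Lyapunov--Schmidt reduction, it is locally the image under an
analytic embedding of the zero set of an analytic function of two variables.

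The points where this function vanishes identically form an open and closed subset
of $\mathcal S$, which does not contain $(0,v_m)$. We discard this subset. Near any
other point, Puiseux's theorem shows that $\mathcal S$ is either that point alone
or a finite union of analytically parametrized arcs passing through it (compare
\cite[Chapters 7 and 9]{BT}).

Separating these arcs, we obtain an analytic one-dimensional manifold on which
$\tau$ is proper and whose only boundary point is $(0,v_m)$. The component of this
point must be a half-line. We have thus found an analytic curve
\[
[0,+\infty)\ni t\mapsto(\tau(t),v(t))\in\mathcal S,\qquad
(\tau(0),v(0))=(0,v_m),\qquad \tau(t)\to+\infty .
\]

Let $\cL(t)$ be the linearization of \eqref{tau} at $v(t)$ on the whole of
$H^2(\R^2,\C)$. It is self-adjoint, and its kernel contains the independent
functions $e_0=iv(t)$, $e_1=\partial_1v(t)$ and $e_2=\partial_2v(t)$. So $v(t)$ is
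nondegenerate if and only if
\begin{equation}\label{bord}
\cL(t)+\sum_{l=0}^2\langle\cdot,e_l\rangle e_l:H^2(\R^2,\C)\to L^2(\R^2,\C)
\end{equation}
is invertible. This is an analytic family of Fredholm operators, invertible at
$t=0$. By the analytic Fredholm theorem, it is invertible for all but finitely
many $t$ in each compact interval. Every bounded range of $\tau$ is covered by a
compact piece of the curve, and the theorem follows.
\end{proof}

\section{The modified problem}\label{s4}

From now on $m\in\mathcal Q$ and $V_0\notin\mathcal E_m$. We fix a nondegenerate
vortex $U$ of charge $m$ of \eqref{lim} with $\lambda=V_0$, and $\delta>0$ with
$M_\delta\subset\Lambda$.

By the implicit function theorem in $H^2_m$, $U$ belongs to a smooth family of
vortices $U_\lambda$, $|\lambda-V_0|\le2\eta$. For small $\eta$ they are
nondegenerate, since the invertibility of \eqref{bord} is an open condition, and
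they decay exponentially, uniformly in $\lambda$. With $F(t):=\int_0^tf$, their
energy
\[
E(\lambda):=\frac12\int_{\R^2}\big(|\nabla U_\lambda|^2+\lambda|U_\lambda|^2
-F(|U_\lambda|^2)\big)dx
\]
satisfies $E'(\lambda)=\frac12\|U_\lambda\|_2^2>0$. By \eqref{V2}, we can reduce
$\eta$ so that
\[
\Omega:=\{x\in\Lambda:V(x)<V_0+\eta\}
\]
has its closure in $M_\delta$. We put $\Omega_\eps:=\Omega/\eps$.

Fix $T>1+\sup_\lambda\|U_\lambda\|_\infty^2$. Let $\tilde f$ be a smooth function
that equals $f$ on $[0,T]$ and is constant on $[T+1,+\infty)$, and let
$\tilde F(t):=\int_0^t\tilde f$. The \emph{modified problem} is
\begin{equation}\label{mod}
\Big(\frac1i\nabla-A_\eps\Big)^2u+V_\eps u=\tilde f(|u|^2)u\quad\text{in }\R^2,
\end{equation}
with functional
\[
J_\eps(u):=\frac12\|u\|_\eps^2-\frac12\int_{\R^2}\tilde F(|u|^2)\,dx .
\]
The map $u\mapsto\tilde f(|u|^2)u$ on $\C$ has bounded first and second derivatives.
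Hence $J_\eps\in C^2(H_\eps)$, and $J_\eps''$ is Lipschitz, uniformly in $\eps$.

Below, $\xi$ ranges over the points at distance less than $1$ from $\Omega_\eps$,
and $o(1)$ refers to $\eps\to0^+$, uniformly in $\xi$. Since the potentials are
only continuous, we freeze averages of them. Let $\varrho$ be a standard mollifier
supported in $B_1(0)$, and set
\[
\lambda(\xi):=(\varrho*V_\eps)(\xi),\qquad a(\xi):=(\varrho*A_\eps)(\xi).
\]
Then $a$ is bounded, and local uniform continuity gives
\begin{equation}\label{freeze}
|\nabla\lambda(\xi)|+|\nabla a(\xi)|
+\sup_{B_{2/\sqrt\eps}(\xi)}\big(|V_\eps-\lambda(\xi)|+|A_\eps-a(\xi)|\big)=o(1).
\end{equation}
Take $\chi\in C_c^\infty(B_2(0),[0,1])$ with $\chi=1$ on $B_1(0)$, and let
$\omega_\xi:=\chi(\sqrt\eps\,\cdot)\,U_{\lambda(\xi)}$. Define
\[
z_\xi(x):=e^{ia(\xi)\cdot(x-\xi)}\omega_\xi(x-\xi),\qquad Z_0:=iz_\xi,\qquad
Z_l(x):=e^{ia(\xi)\cdot(x-\xi)}(\partial_l\omega_\xi)(x-\xi)
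\]
for $l=1,2$. The Gram matrix of $Z_0,Z_1,Z_2$ in $L^2$ is uniformly invertible. From
\eqref{freeze} and the decay of $U_\lambda$ we obtain
\begin{gather}
\|J_\eps'(z_\xi)\|=o(1),\qquad J_\eps(z_\xi)=E(V(\eps\xi))+o(1),\label{approx}\\
\|\partial_{\xi_l}z_\xi+Z_l+a_l(\xi)Z_0\|_2=o(1),\qquad
\|\partial_{\xi_l}Z_j\|_2\le C.\label{tangent}
\end{gather}

\begin{lemma}\label{reduction}
For small $\eps$ there is a $C^1$ map $\xi\mapsto(w_\xi,\mu_\xi)\in H_\eps\times\R^3$
such that $\|w_\xi\|_\eps=o(1)$ and $u_\xi:=z_\xi+w_\xi$ satisfies
\begin{equation}\label{proj}
J_\eps'(u_\xi)=\sum_{j=0}^2\mu_{\xi,j}\langle Z_j,\cdot\rangle,\qquad
\langle w_\xi,Z_j\rangle=0\quad(j=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the operator
\[
(w,\mu)\mapsto\Big(J_\eps''(z_\xi)w-\sum_j\mu_j\langle Z_j,\cdot\rangle,\
\big(\langle w,Z_j\rangle\big)_j\Big)
\]
from $H_\eps\times\R^3$ to its dual. It is Fredholm of index zero, because $z_\xi$
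has compact support and $\tilde f(0)=0$. We claim that it has a uniformly bounded
inverse.

If not, along a sequence $\eps\to0^+$ there are $\xi$ and $(w,\mu)$ with
$\|w\|_\eps+|\mu|=1$ whose images tend to zero. By \eqref{freeze}, the functions
$e^{-ia(\xi)\cdot x}w(x+\xi)$ are bounded in $H^1_{\rm loc}$. Up to a subsequence,
they converge weakly to some $\bar w\in H^1$, while $\lambda(\xi)\to\bar\lambda$ and
$\mu\to\bar\mu$. In the limit, $\bar w$ is orthogonal to the kernel of
$\cL_{U_{\bar\lambda}}$, and $\cL_{U_{\bar\lambda}}\bar w$ is the element of that
kernel with coordinates $\bar\mu$. Nondegeneracy gives $\bar\mu=0$ and $\bar w=0$.
By local compactness and the uniform decay of $\omega_\xi$, it follows that
\[
\|w\|_\eps^2=J_\eps''(z_\xi)[w,w]+o(1)=o(1),
\]
a contradiction.

The claim, \eqref{approx} and the Lipschitz continuity of $J_\eps''$ allow us to
solve \eqref{proj} by the contraction principle, with
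$\|w_\xi\|_\eps\le C\|J_\eps'(z_\xi)\|$. The implicit function theorem gives the $C^1$
dependence on $\xi$.
\end{proof}

\begin{lemma}\label{natural}
Let $\eps$ be small and $\Psi_\eps(\xi):=J_\eps(u_\xi)$. If $\xi\in\Omega_\eps$ is a
critical point of $\Psi_\eps$, then $u_\xi$ solves \eqref{mod}. Different points of
$\Omega_\eps$ give functions which do not differ by a constant phase.
\end{lemma}

\begin{proof}
Since $J_\eps$ is invariant under constant phases,
\[
0=J_\eps'(u_\xi)[iu_\xi]=\sum_j\mu_{\xi,j}\big(\langle Z_j,Z_0\rangle+o(1)\big).
\]
Differentiating the constraints in \eqref{proj} gives
$\langle\partial_{\xi_l}w_\xi,Z_j\rangle=-\langle w_\xi,\partial_{\xi_l}Z_j\rangle=o(1)$.
So, by \eqref{tangent},
\[
\partial_{\xi_l}\Psi_\eps
=-\sum_j\mu_{\xi,j}\big(\langle Z_j,Z_l+a_lZ_0\rangle+o(1)\big),\qquad l=1,2.
\]
At a critical point, these three equations form a nonsingular homogeneous system
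for $\mu_\xi$. Hence $\mu_\xi=0$.

Suppose now that $u_{\xi'}=e^{i\vartheta}u_\xi$ with $|\vartheta|\le\pi$. Comparing
the moduli gives $|\xi-\xi'|=o(1)$, and then $\vartheta=o(1)$. The map
\[
(\zeta,\varphi)\mapsto
\big(\langle e^{i\varphi}u_\xi-z_\zeta,Z_j(\zeta)\rangle\big)_{j=0,1,2}
\]
vanishes at $(\xi,0)$ and at $(\xi',\vartheta)$. By \eqref{tangent}, on the segment
joining these points its Jacobian is within $o(1)$ of the uniformly invertible
matrix of the preceding system. Thus $\xi'=\xi$.
\end{proof}

\section{Multiple solutions for the modified problem}\label{s5}

It remains to count the critical points of the reduced function.

\begin{theorem}\label{multi}
For small $\eps$, problem \eqref{mod} has at least $\cat_{M_\delta}(M)$ distinct
solutions $u_\xi$ with $\xi\in\Omega_\eps$ and $\dist(\eps\xi,M)=o(1)$.
\end{theorem}

\begin{proof}
By \eqref{approx} and Lemma \ref{reduction},
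\[
\sigma_\eps:=\sup_{x\in\Omega}|\Psi_\eps(x/\eps)-E(V(x))|\to0 .
\]
The set
\[
\Sigma_\eps:=\{x\in\Omega:\Psi_\eps(x/\eps)\le E(V_0)+\sigma_\eps+\eps\}
\]
contains $M$. Since $E$ is strictly increasing, $V\le V_0+o(1)$ on $\Sigma_\eps$. So
$\Sigma_\eps$ is a compact subset of $\Omega$ for small $\eps$, and it shrinks to
$M$. The Lusternik--Schnirelmann theorem (see e.g.\ \cite[Chapter 5]{W}) provides at
least $\cat_\Omega(\Sigma_\eps)$ critical points of $\Psi_\eps(\cdot/\eps)$ in
$\Sigma_\eps$. As $M\subset\Sigma_\eps$ and $\Omega\subset M_\delta$, this number is
at least $\cat_{M_\delta}(M)$. We conclude by Lemma \ref{natural}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

We now show that the solutions just found do not see the truncation.

\begin{lemma}\label{sup}
Let $\eps\to0^+$ along a sequence, and let $u_\xi$ be solutions given by Theorem
\ref{multi}. Then $\tilde u(x):=e^{-ia(\xi)\cdot x}u_\xi(x+\xi)$ converges to $U$
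uniformly in $\R^2$.
\end{lemma}

\begin{proof}
We have $\lambda(\xi)\to V_0$ and $\|w_\xi\|_\eps\to0$. So $\tilde u\to U$ in $L^2$ and
in $H^1_{\rm loc}$. The function $\tilde u$ solves \eqref{mod} with the potentials
$A_\eps(\cdot+\xi)-a(\xi)$ and $V_\eps(\cdot+\xi)$, which are locally uniformly
bounded by \eqref{freeze}. Hence $\Delta\tilde u=\operatorname{div}b_1+b_2$, where
$b_1$ is bounded in $L^4_{\rm loc}$ and $b_2$ is bounded in $L^2_{\rm loc}$. It
follows that $\tilde u$ is bounded in $W^{1,4}_{\rm loc}$, and the convergence is
locally uniform.

Moreover, Kato's inequality gives
$-\Delta|\tilde u|\le\|\tilde f\|_\infty|\tilde u|$ in $\R^2$. The local estimate for
subsolutions yields
\[
|\tilde u(x)|\le C\|\tilde u\|_{L^2(B_1(x))}
\le C\|U\|_{L^2(B_1(x))}+C\|\tilde u-U\|_2 .
\]
Since $U$ vanishes at infinity, the convergence is uniform in $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
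Let $\mathcal Q$ be given by Theorem \ref{nondeg}, and let $\mathcal E_m$ be the set
of $\lambda>0$ for which \eqref{lim} has no nondegenerate vortex of charge $m$.

(i) By Lemma \ref{sup}, for small $\eps$ all the solutions given by Theorem
\ref{multi} satisfy $\|u_\xi\|_\infty^2<T$. Therefore they solve \eqref{scaled}, and
$u_\eps:=u_\xi(\cdot/\eps)$ solves \eqref{eq}. Put $y_\eps:=\eps\xi$. Since
$a(\xi)-A(y_\eps)\to0$ and $U$ vanishes at infinity, Lemma \ref{sup} gives
\eqref{profile}. In particular, the maximum points $\eta_\eps$ of $|u_\eps|$ satisfy
$|\eta_\eps-y_\eps|\le C\eps$, and so $V(\eta_\eps)\to V_0$.

(ii) The modulus of a vortex of charge $m$ vanishes only at the origin, and it
does so to order exactly $m$. Thus the moduli of two vortices of different charges
are not translates of each other. By \eqref{profile}, the solutions obtained in
(i) for finitely many different charges are all distinct when $\eps$ is small. If
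$V_0\notin\bigcup_m\mathcal E_m$, every $m\in\mathcal Q$ can be used. Hence, for each
$N\in\mathbb N$ and all sufficiently small $\eps$, problem \eqref{eq} has at least
$N\cat_{M_\delta}(M)$ distinct solutions concentrating at $M$.
\end{proof}

\end{document}
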